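\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=3cm,top=3cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\mathit{SR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\zeta}

\title[Geodesic curvature via calibrations]{On sub-Riemannian geodesic curvature \\ via calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barilari and Kohli proved that a smooth unit speed horizontal curve $\hc$ with geodesic curvature $k_\hc$ in a three-dimensional contact sub-Riemannian manifold satisfies
\[
d_{\SR}^2(\hc(t),\hc(t+\eps))=\eps^2-\frac{k_\hc^2(t)}{720}\eps^6+o(\eps^6).
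\]
We give a short proof of this formula. The distance is obtained as a critical value of a two-parameter family of smooth solutions of the eikonal equation, and the coefficient comes from the least squares approximation of a parabola by a line. No information on the cut locus or on Jacobi fields is needed. The proof also shows that the left-hand side is a smooth function of $\eps$ near zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold, the curvature of a curve can be recovered from distances alone. If $\hc$ has unit speed and geodesic curvature $\kappa$, then its short chords satisfy
\[
d^2(\hc(t),\hc(t+\eps))=\eps^2-\frac{\kappa^2(t)}{12}\eps^4+o(\eps^4).
\]
This is an exercise in Taylor expansion, because $d^2$ is smooth near the diagonal. In sub-Riemannian geometry that smoothness fails, and it is not clear that chords admit any expansion of high order.

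Curvatures of curves in the Heisenberg group were used in \cite{DV16,BTV17} to obtain Gauss--Bonnet formulas. In the same group, Kohli \cite{Koh19} expanded the chords of a horizontal curve by means of the explicit formula for the distance, and found that the first correction has order six. Barilari and Kohli \cite{BK21} extended this result to all three-dimensional contact structures. Their proof, the only one we know in this generality, differentiates the distance from $\hc(t)$ along $\hc$. It must therefore control this function near its singular point. They show, using normal coordinates, that the curve avoids the cut locus. They then compute the blow-up rates of the brackets of a radial frame from Jacobi fields, and analyse two singular differential equations for the angle between the curve and the radial direction.

The purpose of this note is to give a proof in which nothing singular is differentiated.

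\subsection{Statement of the result}

Let $M$ be a three-dimensional contact sub-Riemannian manifold, with Reeb field $X_0$, complex structure $J$, and Tanno connection $\nabla$ with torsion $T$ (see Section~\ref{s:prel}). Let $\hc:I\to M$ be a smooth unit speed horizontal curve on an open interval. Following \cite{BK21}, its \emph{characteristic deviation} and its \emph{geodesic curvature} are
\begin{equation}\label{eq:defk}
h_\hc=g(\nabla_{\dot\hc}\dot\hc,J\dot\hc),\qquad
k_\hc=\frac{d}{dt}h_\hc-g(T(X_0,\dot\hc),\dot\hc).
\end{equation}
The equation $k_\hc=0$ characterizes geodesics \cite{Rum94,BK21}, although we shall not use this fact.

\begin{theo}\label{t:main}
Let $\hc:I\to M$ be a smooth unit speed horizontal curve in a three-dimensional contact sub-Riemannian manifold, and let $t\in I$. Then the function $\eps\mapsto d^2_{\SR}(\hc(t),\hc(t+\eps))$ is $C^\infty$ near $\eps=0$, and
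\begin{equation}\label{eq:main}
d_{\SR}^2(\hc(t),\hc(t+\eps))=\eps^2-\frac{k_\hc^2(t)}{720}\eps^6+O(\eps^7).
\end{equation}
\end{theo}

With remainder $o(\eps^6)$, formula \eqref{eq:main} is the main theorem of \cite{BK21}. The smoothness statement and the sharper remainder are by-products of the method. For the Heisenberg group, the remainder $O(\eps^7)$ is already in \cite{Koh19}.

\subsection{Strategy of the proof of Theorem~\ref{t:main}}

Take $t=0$ and $p=\hc(0)$. In place of $d_{\SR}(p,\cdot)$ we use a family of functions $f(\cdot\,;a,b)$ which vanish at $p$, have a horizontal gradient of norm one, and are smooth on a \emph{full neighborhood} of $p$. There are three steps.
\begin{itemize}
\item[(a)] If $q$ is close to $p$ and $(a,b)$ is a critical point of $f(q;\cdot,\cdot)$, then $d_{\SR}(p,q)=|f(q;a,b)|$.
\item[(b)] The component of the gradient of $f$ normal to the curve at $\hc(s)$ is, to leading order, $v(s)=a+bs-\frac12k_\hc(0)s^2$.
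\item[(c)] The difference $\eps-f(\hc(\eps);a,b)$ is, to leading order, $\frac12\int_0^\eps v^2\,ds$. The critical value of this quadratic function of $(a,b)$ is $k_\hc^2(0)\eps^5/1440$.
\end{itemize}
Apart from calculus, the only outside result we need is the local solvability of a first-order partial differential equation with noncharacteristic data.

Several ingredients are borrowed. Solutions of the eikonal equation, or \emph{calibrations}, are the classical tool for proving that short normal geodesics minimize length; see \cite{LS95,Mon02}, and \cite{DSV25,CLN26} for recent uses and variants. Step (a) combines this argument with Jacobi's theorem on complete integrals of the Hamilton--Jacobi equation \cite[\S 47]{Arn89}. A formula in the same spirit, giving the squared distance on part of a step-two Carnot group as a maximum over finitely many parameters, is due to Li \cite{Li21}. Finally, the bracket identities of Lemma~\ref{l:brackets} appear in \cite{BK21}, as does the idea of following the angle between $\hc$ and a unit gradient, which is applied there to $d_{\SR}(p,\cdot)$. Our contribution is to apply that idea to a smooth complete integral, which turns the problem into one of least squares.

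\subsection{Structure of the paper}
Section~\ref{s:prel} fixes the notation. Step (a) is carried out in Section~\ref{s:calib}, and steps (b) and (c) in Section~\ref{s:exp}.

\section{Preliminaries}\label{s:prel}

We use the conventions of \cite{BK21}. Let $\omega$ be a contact form on the three-dimensional manifold $M$, and let $g$ be a smooth metric on $\Delta=\ker\omega$. A Lipschitz curve is \emph{horizontal} if it is tangent to $\Delta$ almost everywhere. The distance $d_{\SR}$ between two points is the infimum of the lengths of the horizontal curves joining them.

Define $J:\Delta\to\Delta$ by $g(X,JY)=d\omega(X,Y)$. The form $\omega$ is normalized so that $J^2=-1$; thus $J$ is a rotation by a right angle. The Reeb field $X_0$ is determined by $\omega(X_0)=1$ and $d\omega(X_0,\cdot)=0$. Declaring $X_0$ to be a unit vector orthogonal to $\Delta$ extends $g$ to a Riemannian metric. Of the properties defining the Tanno connection \cite{Tan89}, we need only
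\[
\nabla g=0,\qquad \nabla X_0=0,\qquad T(X,Y)=d\omega(X,Y)X_0\quad\text{for horizontal }X,Y,
\]
where $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$.

From now on the curve $\hc$ is fixed. We translate time so that $t=0$, and put $p=\hc(0)$ and $k_0=k_\hc(0)$. A short arc of $\hc$ around $p$ is embedded. We can therefore extend the angle that $\dot\hc$ makes with a local orthonormal frame of $\Delta$ to a smooth function near $p$. This gives a unit horizontal vector field $X$ near $p$ such that $\dot\hc(s)=X(\hc(s))$ for small $|s|$. Set
\[
Y=JX,\qquad h=g(\nabla_XX,Y),\qquad \eta=g(T(X_0,X),X),\qquad k=Xh-\eta .
\]
By \eqref{eq:defk}, the functions $h$ and $k$ restrict to $h_\hc$ and $k_\hc$ along the curve.

\begin{lem}\label{l:brackets}
There are smooth functions $c_1,c_2$ near $p$ such that
\[
[X,Y]=X_0-hX+c_1Y,\qquad [X,X_0]=\eta X+c_2Y.
\]
\end{lem}

\begin{proof}
The components along $X_0$ are $\omega([X,Y])=-d\omega(X,JX)=1$ and $\omega([X,X_0])=-d\omega(X,X_0)=0$. Since $X$ has unit length, $g(\nabla_ZX,X)=0$ for every $Z$. Hence the components along $X$ are
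\begin{align*}
g([X,Y],X)&=g(\nabla_XY-\nabla_YX-T(X,Y),X)=-g(Y,\nabla_XX)=-h,\\
g([X,X_0],X)&=g(\nabla_XX_0-\nabla_{X_0}X+T(X_0,X),X)=\eta.\qedhere
\end{align*}
\end{proof}

\section{About distance and calibrations}\label{s:calib}

In this section we construct the family $f$ and show that its critical values give the distance from $p$. We use the basic existence theorem of the method of characteristics; see \cite[Theorem~6.4.5]{Hor90} or \cite[\S 3.2]{Eva10}.

\begin{theo}\label{t:cauchy}
Let $F(x,\xi)$ be a smooth real function near $(0,\bar\xi)\in\R^n\times\R^n$, with $F(0,\bar\xi)=0$ and $\partial_{\xi_1}F(0,\bar\xi)\neq0$. Let $\psi(x_2,\dots,x_n)$ be a smooth real function near $0$, with $\partial_{x_j}\psi(0)=\bar\xi_j$ for $j\geq2$. Then there is a smooth real function $f$ near $0\in\R^n$ such that
\[
F(x,df(x))=0,\qquad f|_{x_1=0}=\psi,\qquad df(0)=\bar\xi.
\]
\end{theo}

\subsection{A complete integral of the eikonal equation}

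On functions of $(q;a,b)\in M\times\R^2$, vector fields of $M$ act in the variable $q$. In particular they commute with $\partial_a$ and $\partial_b$.

\begin{lem}\label{l:family}
There are open neighborhoods $U$ of $p$ in $M$ and $\Lambda$ of $0$ in $\R^2$, and a smooth function $f:U\times\Lambda\to\R$, such that:
\begin{itemize}
\item[(i)] $(Xf)^2+(Yf)^2=1$ and $Xf>0$;
\item[(ii)] at the points $(p;a,b)$ we have $f=0$, $Yf=a$ and $X_0f=h(p)+b$;
\item[(iii)] for each $(a,b)\in\Lambda$, the map $q\mapsto(f,\partial_af,\partial_bf)(q;a,b)$ is injective on $U$.
\end{itemize}
\end{lem}

\begin{proof}
Take coordinates $(x_1,x_2,x_3)$ centered at $p$ whose coordinate vectors at $p$ are $X,Y,X_0$. Apply Theorem~\ref{t:cauchy} in the five variables $(x_1,x_2,x_3,a,b)$, with
\[
F=\langle\xi,X\rangle^2+\langle\xi,Y\rangle^2-1,\quad
\bar\xi=(1,0,h(p),0,0),\quad
\psi=ax_2+(h(p)+b)x_3 .
\]
The hypotheses hold, with $\partial_{\xi_1}F(0,\bar\xi)=2$. The solution has $Xf(p;0,0)=1$, so (i) holds near $(p;0,0)$. Property (ii) is read off from $\psi$.

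By (i) and (ii), $(Xf,Yf,X_0f)=(\sqrt{1-a^2},\,a,\,h(p)+b)$ at $(p;a,b)$. Hence at $(p;0,0)$ the differentials in $q$ of $f$, $\partial_af$, $\partial_bf$, evaluated on the frame $X,Y,X_0$, are
\[
(1,0,h(p)),\qquad(0,1,0),\qquad(0,0,1).
\]
They are independent. By the inverse function theorem, $(q;a,b)\mapsto(f,\partial_af,\partial_bf,a,b)$ is injective near $(p;0,0)$. This gives (iii) for $U$ and $\Lambda$ small enough.
\end{proof}

\subsection{The distance as a critical value}

Fix $r>0$ so small that the closed Riemannian ball $B$ of center $p$ and radius $r$ is compact and contained in $U$. A horizontal curve that starts at $p$ and has length at most $r$ stays in $B$.

\begin{prop}\label{p:crit}
Let $d_{\SR}(p,q)<r$ and $(a,b)\in\Lambda$. If $\partial_af=\partial_bf=0$ at $(q;a,b)$, then
\[
d_{\SR}(p,q)=|f(q;a,b)|.
\]
\end{prop}

\begin{proof}
We keep $(a,b)$ fixed and omit it. By Lemma~\ref{l:family}(i), the horizontal gradient $\Gamma=(Xf)X+(Yf)Y$ has norm one. So the variation of $f$ along a horizontal curve in $U$ is at most the length of the curve. All horizontal curves from $p$ to $q$ of length less than $r$ lie in $U$, and $f(p)=0$. Therefore
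\[
|f(q)|\leq d_{\SR}(p,q)<r.
\]

Conversely, let $\gamma$ be the integral curve of $\Gamma$ with $\gamma(0)=p$. It is horizontal with unit speed, so it stays in $B$ and is defined on $[-r,r]$. We have
\[
\Gamma f=1,\qquad \Gamma(\partial_af)=\tfrac12\partial_a\big((Xf)^2+(Yf)^2\big)=0,
\]
and likewise $\Gamma(\partial_bf)=0$. Since $f$ vanishes at $p$ for all values of the parameters, so do $\partial_af$ and $\partial_bf$. Thus $(f,\partial_af,\partial_bf)$ equals $(s,0,0)$ at $\gamma(s)$. For $s=f(q)$ this is also its value at $q$. By Lemma~\ref{l:family}(iii) we get $q=\gamma(f(q))$, whence $d_{\SR}(p,q)\leq|f(q)|$.
\end{proof}

\section{Expansion of the distance}\label{s:exp}

It remains to find a critical point of $f(\hc(\eps);\cdot,\cdot)$ and to compute the critical value. Consider the following smooth functions on $U\times\Lambda$:
\[
u=Xf,\qquad v=Yf,\qquad w=X_0f-h .
\]
Since $u^2+v^2=1$ and $u>0$, we have
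\begin{equation}\label{eq:uv}
u=1-\frac{v^2}{1+u},\qquad Zu=-\frac{v}{u}\,Zv\quad\text{for every vector field }Z.
\end{equation}

\subsection{The gradient along the curve}

\begin{lem}\label{l:v}
For fixed $\alpha,\beta\in\R$ and $\sigma\in[0,1]$, as $\eps\to0$,
\[
v(\hc(\eps\sigma);\eps^2\alpha,\eps\beta)=\eps^2\Big(\alpha+\beta\sigma-\frac{k_0}{2}\sigma^2\Big)+O(\eps^3).
\]
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to the product of $v$ with a smooth function on $U\times\Lambda$. By \eqref{eq:uv}, $u\equiv1$ and $Yu\equiv X_0u\equiv0$. Lemma~\ref{l:brackets} then gives
\begin{align*}
Xv&=Yu+[X,Y]f\equiv X_0f-h=w,\\
Xw&=X_0u+[X,X_0]f-Xh\equiv\eta-Xh=-k .
\end{align*}
Now evaluate at $(\hc(s);\eps^2\alpha,\eps\beta)$ with $|s|\leq|\eps|$, and denote by a dot the derivative in $s$. For small $\eps$ these points stay in a fixed compact subset of $U\times\Lambda$. So, uniformly in $s$,
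\begin{equation}\label{eq:ode}
\dot v=w+O(|v|),\qquad \dot w=-k_0+O(|\eps|+|v|).
\end{equation}
The initial values are $v(0)=\eps^2\alpha$ and $w(0)=\eps\beta$, by Lemma~\ref{l:family}(ii).

As $\dot v$ and $\dot w$ are bounded, $v$ and $w$ are $O(\eps)$. The first equation in \eqref{eq:ode} improves this to $v=O(\eps^2)$, and the second gives $w=\eps\beta-k_0s+O(\eps^2)$. Hence $\dot v=\eps\beta-k_0s+O(\eps^2)$. Integrating from $0$ to $\eps\sigma$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $(\alpha,\beta)$ range over an open disc centered at
\[
(\alpha_0,\beta_0)=(-k_0/12,\;k_0/2),
\]
and let $|\eps|$ be small. The left-hand side in Lemma~\ref{l:v} is a smooth function of $(\eps,\sigma,\alpha,\beta)$. By that lemma and Taylor's formula with integral remainder in $\eps$, it equals $\eps^2V(\eps,\sigma,\alpha,\beta)$, where $V$ is smooth and
\[
V(0,\sigma,\alpha,\beta)=\alpha+\beta\sigma-\frac{k_0}{2}\sigma^2 .
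\]
The derivative of $f$ along $\hc$ is $u$, and $f$ vanishes at $p$. Integrating the first identity in \eqref{eq:uv} along $\hc$, we obtain
\begin{equation}\label{eq:fQ}
f(\hc(\eps);\eps^2\alpha,\eps\beta)=\eps-\eps^5Q(\eps,\alpha,\beta),
\end{equation}
where $Q$ is the smooth function
\[
Q(\eps,\alpha,\beta)=\int_0^1\frac{V(\eps,\sigma,\alpha,\beta)^2}{1+u(\hc(\eps\sigma);\eps^2\alpha,\eps\beta)}\,d\sigma .
\]

At $\eps=0$ the denominator is $2$. The shifted Legendre polynomial $P(\sigma)=\sigma^2-\sigma+\frac16$ is orthogonal to $1$ and $\sigma$ in $L^2(0,1)$, and $\int_0^1P^2\,d\sigma=\frac1{180}$. Since
\[
V(0,\sigma,\alpha,\beta)=(\alpha-\alpha_0)+(\beta-\beta_0)\sigma-\frac{k_0}{2}P(\sigma),
\]
it follows that
\[
Q(0,\alpha,\beta)=\frac{k_0^2}{1440}+\frac12\int_0^1\big((\alpha-\alpha_0)+(\beta-\beta_0)\sigma\big)^2d\sigma .
\]
So $(\alpha_0,\beta_0)$ is a critical point of $Q(0,\cdot,\cdot)$ with positive definite Hessian. By the implicit function theorem, it extends to a smooth curve $(\alpha(\eps),\beta(\eps))$ of critical points of $Q(\eps,\cdot,\cdot)$. The critical value $G(\eps)=Q(\eps,\alpha(\eps),\beta(\eps))$ is smooth, and $G(0)=k_0^2/1440$.

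Let $\eps\neq0$ be small, of either sign. Differentiating \eqref{eq:fQ} in $\alpha$ and $\beta$ shows that $\partial_af=\partial_bf=0$ at $(\hc(\eps);\eps^2\alpha(\eps),\eps\beta(\eps))$. Moreover $d_{\SR}(p,\hc(\eps))\leq|\eps|<r$. Proposition~\ref{p:crit} and \eqref{eq:fQ} therefore give
\[
d_{\SR}^2(\hc(0),\hc(\eps))=\big(\eps-\eps^5G(\eps)\big)^2=\eps^2-\frac{k_0^2}{720}\eps^6+O(\eps^7).
\]
The first equality also holds at $\eps=0$, so the left-hand side is smooth near $0$. \qed

\begin{rem}
For $\eps>0$ and the critical parameters, the integral curve of $\Gamma$ from $p$ to $\hc(\eps)$ is length-minimizing. At $\hc(\eps)$, the angle $\theta$ from $\Gamma$ to $\dot\hc$ satisfies
\[
\sin\theta=-v=\frac{k_0}{2}P(1)\eps^2+O(\eps^3)=\frac{k_0}{12}\eps^2+O(\eps^3).
\]
This agrees with the value $\theta''(0)=k_0/6$ found in \cite{BK21}.
\end{rem}

\begin{thebibliography}{BTV17}

\bibitem[Arn89]{Arn89}
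V.~I. Arnold, \emph{Mathematical methods of classical mechanics}, 2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem[BK21]{BK21}
D.~Barilari and M.~Kohli, \emph{On sub-Riemannian geodesic curvature in dimension three}, Adv. Calc. Var. (2021), doi:10.1515/acv-2020-0021; arXiv:1910.13132.

\bibitem[BTV17]{BTV17}
Z.~M. Balogh, J.~T. Tyson, and E.~Vecchi, \emph{Intrinsic curvature of curves and surfaces and a Gauss--Bonnet theorem in the Heisenberg group}, Math. Z. \textbf{287} (2017), 1--38.

\bibitem[CLN26]{CLN26}
N.~Cavallucci, E.~Le~Donne, and S.~Nicolussi~Golo, \emph{Carnot geodesics with arbitrarily small H\"older exponents}, arXiv:2612.24841 (2026).

\bibitem[DSV25]{DSV25}
M.~Di~Marco, G.~Somma, and D.~Vittone, \emph{A note on the diameter of small sub-Riemannian balls}, arXiv:2505.02790 (2025).

\bibitem[DV16]{DV16}
M.~M. Diniz and J.~M.~M. Veloso, \emph{Gauss--Bonnet theorem in sub-Riemannian Heisenberg space $\mathbb{H}^1$}, J. Dyn. Control Syst. \textbf{22} (2016), 807--820.

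\bibitem[Eva10]{Eva10}
L.~C. Evans, \emph{Partial differential equations}, 2nd ed., Graduate Studies in Mathematics 19, Amer. Math. Soc., 2010.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[Koh19]{Koh19}
M.~Kohli, \emph{A metric interpretation of the geodesic curvature in the Heisenberg group}, J. Dyn. Control Syst. (2019), doi:10.1007/s10883-019-09444-7; arXiv:1811.03429.

\bibitem[Li21]{Li21}
H.-Q. Li, \emph{The Carnot--Carath\'eodory distance on $2$-step groups}, arXiv:2112.07822 (2021).

\bibitem[LS95]{LS95}
W.~Liu and H.~J. Sussmann, \emph{Shortest paths for sub-Riemannian metrics on rank-two distributions}, Mem. Amer. Math. Soc. \textbf{118} (1995), no.~564.

\bibitem[Mon02]{Mon02}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Mathematical Surveys and Monographs 91, Amer. Math. Soc., 2002.

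\bibitem[Rum94]{Rum94}
M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem[Tan89]{Tan89}
S.~Tanno, \emph{Variational problems on contact Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{314} (1989), 349--379.

\end{thebibliography}

\end{document}
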